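\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ee}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wti}{\widetilde}
\newcommand{\bH}{\mathbb H}
\newcommand{\hiso}{h_{\mathrm{iso}}}
\newcommand{\hvol}{h_{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Equality and stability in McKean's inequality]
{Equality and Stability in McKean's Inequality on Pinched Hadamard Manifolds}
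\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \((X^m,g)\) be complete and simply connected with
\(-b^2\leq\sec_g\leq-1\). Assuming no group action, we determine when
McKean's bound for the bottom spectrum, its \(p\)-Laplacian version, or
Yau's bound for the Cheeger constant is attained: this happens exactly when
\(\bH^m(-1)\) is a pointed limit of \(X\). The result is quantitative. When
\(X\) covers a closed manifold of bounded diameter, the excess in each
bound, and that of the volume entropy, is comparable to the mean of
\(-\Sc_g-m(m-1)\). We also add to McKean's inequality a scalar-curvature
remainder with an asymptotically sharp coefficient. The proofs transport
test functions by a Busemann flow and pair them with the Einstein tensor.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \((X^m,g)\) is a complete simply connected Riemannian manifold
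with \(m\geq2\). For \(1\leq p<\infty\), put
\[
  \lambda_{1,p}(X)=\inf_{0\neq u\in C_c^\infty(X)}
  \frac{\int_X|\nabla u|^p}{\int_X|u|^p}.
\]
Thus \(\lambda_{1,2}=\lambda_1\) is the bottom spectrum and
\(\lambda_{1,1}=\hiso\) is the Cheeger constant. If \(\sec_g\leq-1\), then
\begin{equation}\label{eq:mckean}
  \lambda_{1,p}(X)\geq\left(\frac{m-1}{p}\right)^p .
\end{equation}
The case \(p=2\) is McKean's, and the case \(p=1\), which implies the
others, is Yau's (see \cite{McK70} and \cite{Yau75}).

When \(X\) covers a closed manifold, equality forces \(X\cong\bH^m(-1)\).
This was proved by Jin and Zhu for \(1<p<\infty\) (see \cite{JZ26},
Theorems~1.1 and~1.2), and then by Jin, X.~Wang, and Zhu for \(p=1\) (see
\cite{JWZ26}, Theorem~1.1). The conclusion fails without a compact
quotient, because one hyperbolic horoball in \(X\) already produces
equality (see \cite{JZ26}, Subsection~6.2).

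\medskip
We remove cocompactness and find all the equality cases. Our only
assumption is that, for some \(b\geq1\),
\begin{equation}\label{eq:pinching}
  -b^2\leq\sec_g\leq-1 .
\end{equation}
The \emph{scalar excess}
\[
  E:=-\Sc_g-m(m-1)
\]
is then nonnegative, and it vanishes at a point exactly when all sectional
curvatures there equal \(-1\). For \(R>0\), set
\[
  \delta_R^-=\inf_{x\in X}\int_{B(x,R)}E,
  \qquad
  \delta_R^+=\sup_{x\in X}\int_{B(x,R)}E .
\]

\begin{theorem}\label{thm:main}
Let \(X\) satisfy \eqref{eq:pinching}. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equality holds in \eqref{eq:mckean} for some \(p\in[1,\infty)\).
\item Equality holds in \eqref{eq:mckean} for every \(p\in[1,\infty)\).
\item \(\delta_R^-=0\) for every \(R>0\).
\item There are points \(x_j\in X\) such that \((X,g,x_j)\) converges to
\(\bH^m(-1)\) in the pointed \(C^{1,\alpha}\) topology, \(0<\alpha<1\).
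\end{enumerate}
\end{theorem}

If the isometry group of \(X\) acts cocompactly, every pointed limit of
\(X\) is isometric to \(X\). Hence Theorem~\ref{thm:main} contains the
rigidity theorems of \cite{JZ26} and \cite{JWZ26}.

\medskip
The proof is by an estimate. To put all exponents on one scale, write
\[
  \Lambda_p(X)=p\,\lambda_{1,p}(X)^{1/p},
  \qquad
  \hvol(X)=\limsup_{r\to\infty}\frac1r\log\vol B(o,r).
\]
Then
\begin{equation}\label{eq:chain}
  m-1\leq\hiso(X)\leq\Lambda_p(X)\leq\hvol(X).
\end{equation}
The middle inequality follows by testing \(\hiso\) on \(|u|^p\) and using
H\"older's inequality. The last follows by cutting off
\(\ee^{-\tau d(o,\cdot)/p}\) with \(\tau>\hvol(X)\).

\begin{theorem}\label{thm:quant}
Let \(X\) satisfy \eqref{eq:pinching}, and let \(R\geq1\). There are
positive constants \(c(m,b,R)\), \(c(m,b,R,p)\), and \(C(m,b)\) with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
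\item If \(\delta_R^->0\), then
\[
  \hiso(X)-(m-1)\geq
  c(m,b,R)\,\frac{\delta_R^-}{1+\log(\delta_R^+/\delta_R^-)} .
\]
\item If \(1<p<\infty\), then
\(\Lambda_p(X)-(m-1)\geq c(m,b,R,p)\,\delta_R^-\).
\item \(\hvol(X)-(m-1)\leq C(m,b)\,\delta_1^+\).
\end{enumerate}
\end{theorem}

On the universal cover of a closed manifold the logarithm is bounded for a
suitable \(R\). We obtain a linear stability theorem, with a matching upper
bound.

\begin{theorem}\label{thm:closed}
Let \((M^m,g)\) be closed and connected, satisfy \eqref{eq:pinching}, and
have diameter at most \(d\). Let \(\overline E\) be the mean of \(E\) over
\(M\). There is \(C=C(m,b,d)\) such that, for all \(1\leq p<\infty\),
\[
  m-1+C^{-1}\overline E
  \leq\hiso(\wti M)\leq\Lambda_p(\wti M)\leq\hvol(\wti M)
  \leq m-1+C\,\overline E .
\]
Moreover, for every \(\eta>0\) there is \(\eps(m,b,d,\eta)>0\) such that,
if \(\hiso(\wti M)\leq m-1+\eps\), then \(M\) admits a
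\((1+\eta)\)-bi-Lipschitz diffeomorphism onto a closed manifold of constant
curvature \(-1\).
\end{theorem}

For \(p=2\) there is also an inequality with explicit constants.

\begin{theorem}\label{thm:remainder}
If \(X\) satisfies \eqref{eq:pinching}, then for all
\(u\in C_c^\infty(X)\),
\[
  \int_X|\nabla u|^2\geq\frac{(m-1)^2}{4}\int_Xu^2
  +\frac{m-1}{4m}\cdot\frac{1}{1+(m-1)^2(b^2-1)}\int_XEu^2 .
\]
The coefficient \((m-1)/(4m)\) cannot be replaced by a larger number
independent of \(b\).
\end{theorem}

\subsection*{Related rigidity and stability results}

The closest earlier works are \cite{JZ26} and \cite{JWZ26}. Both extract a
limiting measure on the compact space
\((X\times\partial_\infty X)/\Gamma\) and study its support, by leafwise
diffusion in the first paper and by the strong stable foliation in the
second. These arguments need a compact quotient and give no rate. The
cocompact entropy rigidity \(\hvol=m-1\) under \(\sec_g\leq-1\) is older
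(see \cite{Ham90} and \cite{Bou96}). Under the opposite bound
\(\Ric_g\geq-(m-1)g\), entropy rigidity is due to Ledrappier and X.~Wang,
and its stability to Chen, Rong, and Xu (see \cite{LW10} and \cite{CRX19}).

Setti improved McKean's constant under an additional upper Ricci bound
(see \cite{Set91}), and remainders depending on the distance to a pole are
well studied (see \cite{BGGP}). We know of no earlier remainder involving
the scalar curvature, and of no earlier description of the equality case
on general pinched manifolds.

\subsection*{Outline of the proof}

We start from the Busemann defect identities of \cite{JZ26} and
\cite{JWZ26}. They control only planes containing the gradient of a
Busemann function. The difficulty is to control planes tangent to
horospheres. In an exact warped product \(dt^2+\ee^{2t}g_H\), the excess
curvature of these planes grows like \(\ee^{-2t}\) as \(t\to-\infty\), so a
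lower curvature bound makes it vanish (see \cite{JZ26}, Lemma~6.1). We use
the contracted Bianchi identity to obtain an integrated form of this growth
when no warped product is available. Pairing a divergence-free tensor with
a radial field is the familiar stress-energy method (see \cite{BE81}).

\begin{enumerate}[label=\textup{(\arabic*)}]
\item Section~\ref{sec:einstein} derives two integral identities, from the
Riccati equation and the Einstein tensor, and proves
Theorem~\ref{thm:remainder}.
\item Section~\ref{sec:flow} shows that moving a test function a distance
\(s\) toward a point at infinity multiplies its isoperimetric defect by at
most \(m\ee^{2s}\). A Harnack inequality follows.
\item Section~\ref{sec:cheeger} plays this loss against the growth
\(\ee^{2s}\) of the tangential curvature and proves
Theorem~\ref{thm:quant}(i).
\item Section~\ref{sec:entropy} proves Theorem~\ref{thm:quant}(iii).
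\item Section~\ref{sec:rigidity} deduces Theorems~\ref{thm:main}
and~\ref{thm:closed}.
\end{enumerate}
Theorem~\ref{thm:quant}(ii) is proved in Appendix~\ref{app:p}.

\section{Busemann functions and the Einstein tensor}\label{sec:einstein}

From now on we assume \eqref{eq:pinching} and write
\[
  n=m-1,\qquad \beta=b^2-1 .
\]
The letter \(C\) denotes positive constants depending only on \(m\) and
\(b\), and also on \(R\) and \(p\) when these occur in the statement.
Unmarked integrals are over \(X\) with respect to volume. Let \(v_k(r)\) be
the volume of an \(r\)-ball in \(\bH^m(-k^2)\). Volume comparison gives
\(v_1(r)\leq\vol B(x,r)\leq v_b(r)\).

\subsection{Busemann comparison}

Fix a Busemann function \(B\) on \(X\). It is of class \(C^2\), the field
\(V=\nabla B\) has unit length, and
\[
  P\leq\nabla^2B\leq bP,
\]
where \(P\) is the orthogonal projection onto \(V^\perp\) (see
\cite{HIH77}, and \cite{JZ26}, Proposition~2.1). Put
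\[
  A=\nabla^2B-P,\qquad D=\tr A=\Delta B-n .
\]
Then \(A\geq0\), \(AV=0\), and
\begin{equation}\label{eq:A-bounds}
  |A|\leq D\leq n(b-1)\leq n\beta/2 .
\end{equation}

The flow of \(V\) is \(\varphi_s(x)=\exp_x(sV(x))\), and it is of class
\(C^1\). Its differential preserves \(V\) and \(V^\perp\). For
\(w\perp V\), the Jacobi field \(J(s)=d\varphi_s(w)\) solves
\(J'=(P+A)J\). In particular, the Jacobian of \(\varphi_s\) has logarithmic
derivative \(n+D\), and \(\nabla^2B\) solves the Riccati equation along
each flow line. The trace of that equation is
\begin{equation}\label{eq:riccati}
  \partial_VD=q-2D-|A|^2,
  \qquad q:=-\Ric(V,V)-n\geq0 .
\end{equation}

\subsection{Two integral identities}

Define symmetric tensors
\[
  Q=-\Ric-ng,\qquad G=\tfrac12Eg-Q,
\]
which we also regard as endomorphisms. Thus \(q=Q(V,V)\). Set
\[
  \gamma=G(V,V),\qquad Z=GV-\gamma V\in V^\perp .
\]

\begin{lemma}\label{lem:einstein}
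We have \(\diver G=0\), \(E\leq mn\beta\), and
\[
  0\leq Q\leq n\beta\,g,\qquad
  0\leq G\leq\tfrac12\min\{E,n^2\beta\}\,g .
\]
Moreover,
\[
  E=2(q+\gamma),\qquad
  \langle G,P\rangle=(n-1)q+(n-2)\gamma,\qquad
  |Z|^2\leq n\beta q .
\]
\end{lemma}

\begin{proof}
The tensor \(G\) differs from \(\Ric-\frac12\Sc_g\,g\) by a constant
multiple of \(g\), so it is divergence-free. In an orthonormal basis, let
\(k_{ij}=-\sec(e_i,e_j)-1\in[0,\beta]\) for \(i\neq j\). Then
\[
  E=2\sum_{i<j}k_{ij},\qquad
  Q(e_1,e_1)=\sum_{j>1}k_{1j},\qquad
  G(e_1,e_1)=\sum_{1<i<j}k_{ij}.
\]
Since \(e_1\) is arbitrary, this gives the bounds on \(E\), \(Q\), and
\(G\), and also \(E=2(q+\gamma)\). From \(\tr Q=E\) we get
\(\tr G=(n-1)(q+\gamma)\), and \(\langle G,P\rangle=\tr G-\gamma\).
Finally, \(Z=-PQV\), and \(|QV|^2\leq\|Q\|\,q\) because \(Q\geq0\).
\end{proof}

\begin{proposition}\label{prop:identities}
Every \(\phi\in C_c^1(X)\) satisfies
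\begin{align}
  -\int(\partial_V\phi+n\phi)D
  &=\int\phi\,\bigl(q-2D+D^2-|A|^2\bigr),\label{eq:I1}\\
  -\int\langle\nabla\phi+n\phi V,GV\rangle
  &=\int\phi\,\bigl((n-1)q-2\gamma+\langle G,A\rangle\bigr).\label{eq:I2}
\end{align}
If \(\phi\geq0\) and \(W:=mDV-GV\), then
\begin{equation}\label{eq:I3}
  -\int\langle\nabla\phi+n\phi V,W\rangle
  \geq\int\phi\,\bigl(E-2mD-\tfrac12n^2\beta D\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Use the flow to identify \(X\) with \(B^{-1}(0)\times\mathbb R\).
Integration by parts on each flow line gives
\[
  -\int D\,\partial_V\phi=\int\phi\,\bigl(\partial_VD+(n+D)D\bigr).
\]
No transverse derivative of \(D\) is needed. Now \eqref{eq:I1} follows from
\eqref{eq:riccati}. The field \(GV\) is \(C^1\), and
Lemma~\ref{lem:einstein} gives
\[
  \diver(GV)=\langle G,P+A\rangle=(n-1)q+(n-2)\gamma+\langle G,A\rangle .
\]
This proves \eqref{eq:I2}. Subtract \eqref{eq:I2} from \(m\) times
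\eqref{eq:I1}. The terms in \(q\) and \(\gamma\) add up to
\(2q+2\gamma=E\). Since \(D^2\geq|A|^2\) and
\(\langle G,A\rangle\leq\frac12n^2\beta D\), we obtain \eqref{eq:I3}.
\end{proof}

\subsection{The scalar-curvature remainder}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
Let \(Y=\nabla u+\frac n2uV\). Expanding \(|Y|^2\) and integrating by parts
gives the square identity (see \cite{JZ26}, Lemma~2.2)
\[
  \int\Bigl(|\nabla u|^2-\frac{n^2}4u^2\Bigr)=\int|Y|^2+\frac n2\int Du^2 .
\]
For \(t>0\), we have
\(|Y|^2\geq-t\langle2uY,W\rangle-t^2u^2|W|^2\), and
\(2uY=\nabla(u^2)+nu^2V\). Put \(\kappa=n^2\beta\). Since \(D\gamma\geq0\),
\eqref{eq:A-bounds} and Lemma~\ref{lem:einstein} give
\[
  |W|^2\leq m^2D^2+|GV|^2\leq\tfrac12m^2n\beta D+\tfrac14\kappa E .
\]
Applying \eqref{eq:I3} to \(\phi=u^2\), we find
\[
  \int\Bigl(|\nabla u|^2-\frac{n^2}4u^2\Bigr)\geq\int(a_1D+a_2E)u^2,
\]
where
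\[
  a_1=\frac n2-2mt-\frac{t\kappa}2-\frac{t^2m^2n\beta}2,
  \qquad
  a_2=t\Bigl(1-\frac{t\kappa}4\Bigr).
\]
Choose \(t=n\theta/(4m)\) with \(\theta=(1+\kappa/2)^{-1}\). Then
\(t\leq\theta/4\) and \(1-\theta=\theta\kappa/2\), so
\[
  a_1\geq\frac{n\theta\kappa}4-\frac{\theta\kappa}8
  -\frac{n\theta^2\kappa}{32}\geq0,
  \qquad
  a_2\geq\frac n{4m}\cdot\frac{1+7\kappa/16}{(1+\kappa/2)^2}
  \geq\frac n{4m}\cdot\frac1{1+\kappa}.
\]
This proves the inequality. On \(\bH^m(-b^2)\), one has \(E=mn\beta\) and
\(\lambda_1-n^2/4=n^2\beta/4=\frac n{4m}E\). Letting \(b\downarrow1\) shows
that the coefficient is optimal.
\end{proof}

\section{The isoperimetric defect along the Busemann flow}\label{sec:flow}

In this section \(\rho\in C_c^1(X)\) is nonnegative. Define
\[
  \eps(\rho)=\int|\nabla\rho|-n\int\rho,
  \qquad
  N(\rho)=|\nabla\rho|+\partial_V\rho\geq0 .
\]
Since \(\int\partial_V\rho=-\int(n+D)\rho\), we have
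\begin{equation}\label{eq:defect}
  \eps(\rho)=\int N(\rho)+\int\rho D .
\end{equation}
This is the form for functions of the Yau defect identity in \cite{JWZ26}.
Each of the two integrals on the right lies between \(0\) and
\(\eps(\rho)\). We shall also use the pointwise identity
\begin{equation}\label{eq:align}
  \bigl|\nabla\rho+|\nabla\rho|V\bigr|^2=2|\nabla\rho|\,N(\rho).
\end{equation}
The infimum defining \(\lambda_{1,p}\) may be taken over nonnegative
functions, by replacing \(u\) with \(\sqrt{u^2+\tau^2}-\tau\) and letting
\(\tau\downarrow0\). Hence \(\hiso(X)-n\) is the infimum of \(\eps(\rho)\)
over those \(\rho\) with \(\int\rho=1\).

\subsection{Transport of the defect}

For \(s\geq0\), set
\[
  \rho_s=\ee^{ns}\rho\circ\varphi_s .
\]
Then \(\rho_s\in C_c^1(X)\), \((\rho_s)_t=\rho_{s+t}\), and
\begin{equation}\label{eq:ds}
  \partial_s\rho_s=\partial_V\rho_s+n\rho_s .
\end{equation}
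It is essential that the exponent in the next lemma is exactly \(2\),
whatever the value of \(b\).

\begin{lemma}\label{lem:transport}
For every \(s\geq0\),
\[
  \int\rho-\tfrac12\ee^{2s}\eps(\rho)\leq\int\rho_s\leq\int\rho,
  \qquad
  \eps(\rho_s)\leq m\,\ee^{2s}\eps(\rho).
\]
\end{lemma}

\begin{proof}
\emph{The mass.}
Put \(D_s=D\circ\varphi_{-s}\) and
\(j_s=\exp(-\int_0^sD_\tau\,d\tau)\leq1\). The Jacobian of
\(\varphi_{-s}\) is \(\ee^{-ns}j_s\), so \(\int\rho_s=\int\rho j_s\). Let
primes denote derivatives in \(s\). By \eqref{eq:riccati} and
\eqref{eq:A-bounds}, \(D_s'\leq2D_s+D_s^2\). Therefore
\[
  j_s''=(D_s^2-D_s')j_s\geq-2D_sj_s=2j_s' .
\]
Since \(j_0=1\) and \(j_0'=-D\), it follows that \(j_s'\geq-\ee^{2s}D\) and
\(j_s\geq1-\frac12\ee^{2s}D\). Now \eqref{eq:defect} gives the mass
estimate.

\smallskip
\noindent\emph{The gradient.}
Write \(a=\partial_V\rho\), \(w=|P\nabla\rho|\), and \(N=N(\rho)\). The
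equation \(J'=(P+A)J\) and the bound \(\|A\|\leq D\) show that
\(d\varphi_s\), at the point \(\varphi_{-s}(x)\), has norm at most
\(\ee^s/j_s(x)\) on \(V^\perp\). Changing variables, we get
\[
  \int|\nabla\rho_s|
  \leq\int j_s\sqrt{a^2+\ee^{2s}j_s^{-2}w^2}
  \leq\int\sqrt{a^2+\ee^{2s}w^2}.
\]
Because \(w^2=N^2-2aN\), we have
\(a^2+\ee^{2s}w^2\leq(\ee^{2s}N-a)^2\). Also
\(\ee^{2s}N-a\geq|\nabla\rho|\geq0\). Hence
\[
  \int|\nabla\rho_s|
  \leq\ee^{2s}\int N+\int(n+D)\rho
  \leq n\int\rho+\ee^{2s}\eps(\rho).
\]
Subtracting \(n\int\rho_s\) and using the mass estimate gives
\(\eps(\rho_s)\leq(1+\frac n2)\ee^{2s}\eps(\rho)\).
\end{proof}

\subsection{A Harnack inequality}

Let \(E_R(x)=\int_{B(x,R)}E\). To compare \(E\) with \(E_R\), we integrate
along space-time paths as Li and Yau do, with the flow parameter as time
(see \cite{LY86}). We then average over segments, following Cheeger and
Colding (see \cite{CC96}).

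\begin{lemma}\label{lem:harnack}
For every \(R>0\),
\begin{align}
  \int\rho_RE_R&\leq C\Bigl(\int\rho E+\eps(\rho)\Bigr),\label{eq:H1}\\
  \int\rho_RE&\leq C\Bigl(\int\rho E_R+\eps(\rho)\Bigr).\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
For \(d(x,y)<R\), let \(c=c_{yx}\colon[0,R]\to X\) be the constant-speed
geodesic from \(y\) to \(x\). Since \(|\dot c|\leq1\),
\[
  \frac d{ds}\rho\bigl(\varphi_s(c(s))\bigr)
  =\ee^{-ns}\langle\nabla\rho_s,V+\dot c\rangle
  \leq N(\rho_s)(c(s)).
\]
Consequently,
\begin{equation}\label{eq:path}
  \ee^{-nR}\rho_R(x)\leq\rho(y)+\int_0^RN(\rho_s)(c_{yx}(s))\,ds .
\end{equation}

For a continuous \(F\geq0\) and \(s\in[0,R]\), we claim that
\begin{equation}\label{eq:segment}
  \iint_{d(x,y)<R}F(c_{yx}(s))\,dx\,dy\leq v_b(R)\int F .
\end{equation}
Write \(x=\exp_y(r\xi)\) with \(|\xi|=1\). Then
\(dx\leq(b^{-1}\sinh br)^n\,dr\,d\xi\), and \(c_{yx}(s)\) is the footpoint
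of the image of \(\xi\) under the geodesic flow at time \(rs/R\). For fixed
\(r\), integrate in \((y,\xi)\) and use the invariance of Liouville
measure. Integration in \(r\) then proves the claim.

By \eqref{eq:segment}, \eqref{eq:defect}, and Lemma~\ref{lem:transport},
the last term of \eqref{eq:path} has integral at most \(C\eps(\rho)\) over
\(\{d(x,y)<R\}\). Recall that \(E\leq C\). Multiplying \eqref{eq:path} by
\(E(y)\) and integrating over this set gives \eqref{eq:H1}. Multiplying
instead by \(E(x)\), and using \(\vol B(x,R)\geq v_1(R)\), gives
\eqref{eq:H2}.
\end{proof}

\begin{corollary}\label{cor:local}
If \(\int\rho=1\), then
\begin{align}
  \delta_R^-&\leq C\Bigl(\int\rho_sE+\eps(\rho)\Bigr)
  &&(0\leq s\leq1),\label{eq:lower}\\
  \int\rho_sE&\leq C\bigl(\delta_1^++\ee^{2s}\eps(\rho)\bigr)
  &&(s\geq1).\label{eq:upper}
\end{align}
The constant in \eqref{eq:upper} depends only on \(m\) and \(b\).
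\end{corollary}

\begin{proof}
Lemma~\ref{lem:transport} and the bound \(\delta_R^-\leq C\) give, for
\(s\leq1\),
\[
  \delta_R^-\leq\delta_R^-\int\rho_{s+R}+C\eps(\rho)
  \leq\int\rho_{s+R}E_R+C\eps(\rho).
\]
Apply \eqref{eq:H1} to \(\rho_s\) to obtain \eqref{eq:lower}. For
\eqref{eq:upper}, apply \eqref{eq:H2} to \(\rho_{s-1}\) with \(R=1\). In
both cases, Lemma~\ref{lem:transport} bounds the mass and the defect of the
transported function.
\end{proof}

\section{From the isoperimetric defect to scalar curvature}
\label{sec:cheeger}

Fix \(0\leq\rho\in C_c^1(X)\) with \(\int\rho=1\), and write
\(\eps=\eps(\rho)\). We apply Proposition~\ref{prop:identities} to averages
of the functions \(\rho_s\). For \(\omega\in C_c^\infty((0,\infty))\), set
\[
  \rho[\omega]=\int_0^\infty\omega(s)\rho_s\,ds\in C_c^1(X),
  \qquad
  \|\omega\|_k=\sum_{i=0}^k\int_0^\infty|\omega^{(i)}(s)|\ee^{2s}\,ds .
\]
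Integrating \eqref{eq:ds} by parts in \(s\) gives
\begin{equation}\label{eq:weight}
  \partial_V\rho[\omega]+n\rho[\omega]=-\rho[\omega'] .
\end{equation}

\begin{proposition}\label{prop:weighted}
For every \(\omega\in C_c^\infty((0,\infty))\),
\begin{equation}\label{eq:radial}
  \Bigl|\int\rho[\omega]\,q\Bigr|\leq C\|\omega\|_1\,\eps .
\end{equation}
If \(\omega\geq0\), then also
\begin{equation}\label{eq:tangential}
  \int\rho[\omega'+2\omega]\,\gamma\leq C\|\omega\|_2\,\eps .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:defect} and Lemma~\ref{lem:transport},
\begin{equation}\label{eq:both}
  \int N(\rho_s)+\int\rho_sD\leq m\,\ee^{2s}\eps .
\end{equation}
Let \(\phi=\rho[\omega]\). Equations \eqref{eq:I1} and \eqref{eq:weight}
give
\[
  \int\phi\,q=\int\rho[\omega']D+\int\phi\,(2D-D^2+|A|^2).
\]
The last parenthesis has absolute value at most \(CD\), so
\eqref{eq:radial} follows from \eqref{eq:both}.

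Now suppose that \(\omega\geq0\). Substituting \(GV=\gamma V+Z\) and
\eqref{eq:weight} into \eqref{eq:I2}, we obtain
\begin{equation}\label{eq:bianchi}
  \int\rho[\omega'+2\omega]\,\gamma
  =\int\langle\nabla\phi,Z\rangle+(n-1)\int\phi\,q
   +\int\phi\,\langle G,A\rangle .
\end{equation}
The last two terms are at most \(C\|\omega\|_1\eps\), by \eqref{eq:radial},
\eqref{eq:both}, and \(\langle G,A\rangle\leq CD\). For the first term, use
\(Z\perp V\), \eqref{eq:align}, and Lemma~\ref{lem:einstein}:
\[
  \langle\nabla\phi,Z\rangle
  \leq\sqrt{2|\nabla\phi|N(\phi)}\;|Z|
  \leq N(\phi)+\tfrac12n\beta\,q\,|\nabla\phi| .
\]
By \eqref{eq:weight}, \(|\nabla\phi|=N(\phi)+\rho[\omega'+n\omega]\). Since
\(q\) is bounded,
\[
  \int\langle\nabla\phi,Z\rangle
  \leq C\int N(\phi)+\tfrac12n\beta\int\rho[\omega'+n\omega]\,q .
\]
The triangle inequality gives \(N(\phi)\leq\int\omega(s)N(\rho_s)\,ds\), so
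\(\int N(\phi)\leq m\|\omega\|_0\eps\). The remaining integral is at most
\(C\|\omega\|_2\eps\), by \eqref{eq:radial} applied to
\(\omega'+n\omega\). This proves \eqref{eq:tangential}.
\end{proof}

The operator \(\omega\mapsto\omega'+2\omega\) annihilates \(\ee^{-2s}\),
which is also the weight that cancels the loss in
Lemma~\ref{lem:transport}. We therefore use a truncation of this function.

\begin{proof}[Proof of Theorem~\ref{thm:quant}\textup{(i)}]
Fix once and for all \(\zeta\in C_c^\infty((0,1))\) with \(\zeta\geq0\) and
\(\int\zeta=1\), and put \(\omega_0(s)=\ee^{-2s}\zeta(s)\). For \(T\geq1\),
define
\[
  \omega(s)=\ee^{-2s}\int_0^s\bigl(\zeta(\tau)-\zeta(\tau-T)\bigr)\,d\tau .
\]
This function is nonnegative and compactly supported in \((0,T+1)\). It
satisfies
\[
  \|\omega\|_2\leq CT,
  \qquad
  \omega'+2\omega=\omega_0-\ee^{-2s}\zeta(s-T).
\]
By \eqref{eq:tangential}, the inequality \(\gamma\leq E/2\), and
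\eqref{eq:upper},
\begin{align*}
  \int\rho[\omega_0]\,\gamma
  &\leq CT\eps+\int_T^{T+1}\ee^{-2s}\zeta(s-T)
      \Bigl(\int\rho_s\gamma\Bigr)ds\\
  &\leq C\bigl(T\eps+\ee^{-2T}\delta_1^+\bigr).
\end{align*}
By \eqref{eq:radial}, \(\int\rho[\omega_0]\,q\leq C\eps\). Since
\(E=2(q+\gamma)\), we conclude that
\[
  \int\rho[\omega_0]\,E\leq C\bigl(T\eps+\ee^{-2T}\delta_1^+\bigr).
\]
Multiply \eqref{eq:lower} by \(\omega_0(s)\) and integrate in \(s\). As
\(\delta_1^+\leq\delta_R^+\), there is \(C_0=C_0(m,b,R)\geq1\) such that
\[
  \delta_R^-\leq C_0\bigl(T\eps+\ee^{-2T}\delta_R^+\bigr)
  \qquad\text{for every }T\geq1 .
\]
Take \(T=1+\frac12\log(C_0\delta_R^+/\delta_R^-)\). Then
\(C_0\ee^{-2T}\delta_R^+\leq\delta_R^-/2\), and hence
\(\eps\geq\delta_R^-/(2C_0T)\). The infimum over \(\rho\) gives the
assertion.
\end{proof}

\section{The upper bound for the volume entropy}\label{sec:entropy}

Here we use a distance function in place of \(B\). We weight the area of
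spheres by a power of the mean curvature excess, in the spirit of the
integral-curvature comparison of Petersen and Wei (see \cite{PW97}).

\begin{proof}[Proof of Theorem~\ref{thm:quant}\textup{(iii)}]
Let \(r=d(o,\cdot)\), let \(\mathcal J\) be the volume density in polar
coordinates, and put
\[
  \widehat D=\Delta r-n\geq0,\qquad \psi=1+\frac{\widehat D}{2n}.
\]
We have \(\partial_r\mathcal J=(n+\widehat D)\mathcal J\). The Riccati
equation, the Cauchy--Schwarz inequality, and \(Q\leq\frac12Eg\) give
\[
  \partial_r\widehat D\leq\frac E2-2\widehat D-\frac{\widehat D^2}n
  =\frac E2-2\widehat D\psi .
\]
It follows that
\[
  \partial_r(\mathcal J\psi^n)
  \leq n\mathcal J\psi^n+\tfrac14E\mathcal J\psi^{n-1}.
\]
For \(r\geq1\), Laplacian comparison gives \(1\leq\psi\leq C\). Set
\[
  I(r)=\int_{B(o,r)\setminus B(o,1)}\psi^n .
\]
Then \(\vol B(o,r)\leq C+I(r)\), and integrating the last differential
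inequality yields
\[
  I'(r)\leq C+nI(r)+C\int_{B(o,r)}E .
\]
By Fubini's theorem and Bishop--Gromov comparison, for \(r\geq1\),
\[
  v_1(1)\int_{B(o,r)}E\leq\int_{B(o,r+1)}E_1
  \leq\delta_1^+\vol B(o,r+1)\leq C\delta_1^+\vol B(o,r).
\]
Since \(\delta_1^+\leq C\), we obtain
\(I'\leq C+(n+C\delta_1^+)I\). Gronwall's inequality gives
\(\hvol(X)\leq n+C\delta_1^+\).
\end{proof}

\section{From small scalar excess to hyperbolic limits}\label{sec:rigidity}

\subsection{Compactness and completion of the proofs}

We use the following standard compactness theorem. A sequence of complete
pointed \(m\)-manifolds with \(|\sec|\leq b^2\) and injectivity radius at
least \(i_0>0\) has a subsequence that converges in the pointed
\(C^{1,\alpha}\) topology for all \(\alpha<1\). In harmonic charts, the
metrics also converge weakly in \(W^{2,k}\) for all finite \(k\) (see
\cite{And90}, and \cite{Pet16}, Chapter~11).

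\begin{lemma}\label{lem:limit}
Let \((X_j,g_j,x_j)\) be complete pointed \(m\)-manifolds, not necessarily
simply connected, that satisfy \eqref{eq:pinching} and have injectivity
radius at least \(i_0>0\). Suppose that the integral of the scalar excess
over \(B(x_j,R)\) tends to zero for every \(R\). Then a subsequence
converges in the pointed \(C^{1,\alpha}\) topology to a complete manifold
of constant curvature \(-1\).
\end{lemma}

\begin{proof}
Subtract from the curvature tensor of \(g_j\) the tensor of constant
curvature \(-1\). The difference is an algebraic curvature tensor whose
sectional curvatures lie in \([-E/2,0]\), so its norm is at most
\(C(m)E\). It therefore tends to zero in \(L^1_{\mathrm{loc}}\). Curvature
is affine in the second derivatives of the metric, so it passes weakly to
the limit along the subsequence given by the compactness theorem. Thus the
limit has curvature \(-1\) almost everywhere. It is an Einstein metric in
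harmonic coordinates, and hence is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) holds, then \(\hiso(X)=n\) by \eqref{eq:chain}. Since
\(\delta_R^+<\infty\), Theorem~\ref{thm:quant}(i) forces \(\delta_R^-=0\)
for all \(R\geq1\). This gives (iii).

Assume (iii), and choose \(x_j\) with
\begin{equation}\label{eq:centers}
  \int_{B(x_j,j)}E<\frac1j .
\end{equation}
The injectivity radius of \(X\) is infinite. By Lemma~\ref{lem:limit}, a
subsequence of \((X,g,x_j)\) converges to a complete hyperbolic manifold.
A pointed limit of proper CAT(0) spaces is CAT(0) (see \cite{BH99},
Chapter~II.3), so the limit is simply connected. This proves (iv).

Assume (iv). Each \(u\in C_c^\infty(\bH^m(-1))\) can be transplanted to
\(X\) near \(x_j\), and the Rayleigh quotients converge to that of \(u\).
Hence, by \eqref{eq:chain},
\[
  n\leq\Lambda_p(X)\leq\Lambda_p(\bH^m(-1))\leq\hvol(\bH^m(-1))=n
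\]
for every \(p\). This is (ii), which trivially implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Tile \(X=\wti M\) by the translates of a Dirichlet domain. Each tile has
diameter at most \(2d\), and \(E\) has mean \(\overline E\) on it. Put
\(R=2d+1\). The tiles meeting \(B(x,1)\) lie in \(B(x,R)\), and those
meeting \(B(x,R)\) lie in \(B(x,R+2d)\). Therefore
\[
  v_1(1)\,\overline E\leq\delta_R^-\leq\delta_R^+
  \leq v_b(4d+1)\,\overline E .
\]
If \(\overline E>0\), the ratio \(\delta_R^+/\delta_R^-\) is thus bounded
in terms of \(m\), \(b\), and \(d\). The stated inequalities follow from
\eqref{eq:chain} and parts (i) and (iii) of Theorem~\ref{thm:quant}. If
\(\overline E=0\), then \eqref{eq:chain} and part (iii) suffice.

Suppose that the last assertion fails for some \(\eta\), along a sequence
\(M_j\) with \(\hiso(\wti M_j)\to n\). The first assertion and
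\(\vol M_j\leq v_b(d)\) give \(\int_{M_j}E\to0\). By the Margulis--Heintze
theorem, a closed manifold satisfying \eqref{eq:pinching} has volume at
least a positive constant depending on \(m\) and \(b\) (see \cite{Gro78}).
Together with the curvature and diameter bounds, this gives a uniform lower
bound for the injectivity radius, by Cheeger's lemma (see \cite{Pet16},
Chapter~11). By Lemma~\ref{lem:limit}, a subsequence converges in
\(C^{1,\alpha}\) to a closed hyperbolic manifold. For large \(j\), the
diffeomorphisms realizing the convergence are \((1+\eta)\)-bi-Lipschitz, a
contradiction.
\end{proof}

\subsection{The role of the hypotheses}

For a noncompact quotient, Theorem~\ref{thm:main} says that rigidity can
fail only at infinity. The cusp in \cite{JZ26}, Example~6.4, is an instance
of the second alternative below.

\begin{corollary}
Let \(M\) be complete and connected and satisfy \eqref{eq:pinching}.
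Equality holds in \eqref{eq:mckean} for \(\wti M\) if and only if either
\(M\) has constant curvature \(-1\), or \((\wti M,x_j)\to\bH^m(-1)\) for
some points \(x_j\) whose projections leave every compact subset of \(M\).
\end{corollary}

\begin{proof}
Either alternative gives condition (iv) of Theorem~\ref{thm:main}.
Conversely, choose \(x_j\) as in \eqref{eq:centers}. If a subsequence of
the projections is bounded, deck transformations move the corresponding
\(x_j\) into a fixed compact set, and \eqref{eq:centers} gives
\(E\equiv0\). Otherwise the second alternative holds along a subsequence.
\end{proof}

Passing to a limit in Theorem~\ref{thm:main}(iv) is necessary, since an
equality case need not contain any plane of curvature \(-1\).

\begin{example}
On \(\mathbb R^m\), let \(g=dr^2+f(r)^2g_{\mathbb S^n}\), where
\(f''=(1+\ee^{-r^2})f\), \(f(0)=0\), and \(f'(0)=1\). The radial curvature
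is \(-1-\ee^{-r^2}\), and the tangential curvature is
\[
  \frac{1-f'^2}{f^2}=-1-\frac1{f(r)^2}\int_0^r\ee^{-t^2}(f^2)'(t)\,dt .
\]
Thus \(-2\leq\sec_g<-1\), and \(E\to0\) at infinity. By
Theorem~\ref{thm:main}, equality holds in \eqref{eq:mckean} for every
\(p\).
\end{example}

The diameter bound in the last assertion of Theorem~\ref{thm:closed} cannot
be dropped when \(m\geq4\). For every \(b>1\), Gromov and Thurston
constructed closed manifolds that satisfy \eqref{eq:pinching} and carry no
hyperbolic metric (see \cite{GT87}). Their universal covers have
\(\hiso\leq\hvol\leq(m-1)b\).

Our method leaves two questions open.

\begin{problem}
Does Theorem~\ref{thm:main} hold without a lower curvature bound, with
pointed Gromov--Hausdorff convergence in \textup{(iv)}? Can the logarithm
be removed from Theorem~\ref{thm:quant}\textup{(i)}?
\end{problem}

\appendix

\section{The linear estimate for the \texorpdfstring{\(p\)}{p}-Laplacian}
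\label{app:p}

For \(p>1\), strict convexity makes \(\nabla\rho+n\rho V\) small for
\(\rho=u^p\), as observed in \cite{JZ26}, Appendix~A. We can then apply
\eqref{eq:I3} directly, without averaging along the flow, and no logarithm
appears.

\begin{proof}[Proof of Theorem~\ref{thm:quant}\textup{(ii)}]
Let \(0\leq u\in C_c^\infty(X)\) satisfy \(\int u^p=1\), and put
\(L=p\|\nabla u\|_{L^p}\). It suffices to prove
\(\delta_R^-\leq C(L-n)\). Since \(\delta_R^-\leq C\), we may assume that
\(L\leq n+1\).

Let \(\rho=u^p\in C_c^1(X)\). Set \(y=p|\nabla u|/u\) where \(u>0\), and
\(y=0\) elsewhere. Then \(|\nabla\rho|=\rho y\) and
\(\int\rho y^p\leq L^p\). By \eqref{eq:defect} and H\"older's inequality,
\(n\leq\int\rho y\leq L\). Hence
\begin{equation}\label{eq:p-defects}
  \eps(\rho)\leq L-n,
  \qquad
  \int\rho\,\Psi(y)\leq L^p-n^p\leq C(L-n),
\end{equation}
where \(\Psi(y)=y^p-n^p-pn^{p-1}(y-n)\geq0\).

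By \eqref{eq:align},
\begin{align*}
  |\nabla\rho+n\rho V|
  &\leq\sqrt{2\rho y\,N(\rho)}+\rho\,|y-n|\\
  &\leq nN(\rho)+\rho\Bigl(\frac y{2n}+|y-n|\Bigr).
\end{align*}
The last parenthesis equals \(1/2\) at \(y=n\) and grows linearly. The
function \(\Psi\) is positive on \([0,\infty)\setminus\{n\}\) and grows
superlinearly. The parenthesis is therefore at most \(1+C\Psi(y)\), and
\[
  |\nabla\rho+n\rho V|\leq\rho+C\bigl(N(\rho)+\rho\,\Psi(y)\bigr).
\]
Lemma~\ref{lem:einstein} gives \(|W|\leq mD+E/2\leq C\). Applying
\eqref{eq:I3} to \(\phi=\rho\), we obtain
\[
  \int\rho E\leq\frac12\int\rho E
  +C\int\bigl(\rho D+N(\rho)+\rho\,\Psi(y)\bigr).
\]
By \eqref{eq:defect} and \eqref{eq:p-defects},
\(\int\rho E\leq C(L-n)\). Finally, \eqref{eq:lower} with \(s=0\) gives
\(\delta_R^-\leq C(L-n)\).
\end{proof}

\end{document}
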